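\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\ext}{\mathrm{Ext}}

\begin{document}
\title[Singular homotopy fibre bundles]{Singular homotopy fibre bundles with canonically polarized general fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a proper holomorphic map from a smooth threefold to the disc which is a homotopy fibre bundle, although its central fibre is singular. The other fibres are simply connected surfaces with ample canonical class. The map is Moishezon but not projective. We also give, for every field $k$, a projective $k$-homology fibre bundle with smooth total space, singular central fibre and canonically polarized general fibre.
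\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $f\colon X\to\Delta$ be a proper holomorphic map from a complex manifold onto a disc. It is a basic question whether the singularities of the fibres $X_t$ can be read off from their homology or their homotopy type. One calls $f$ a \emph{homotopy fibre bundle} (resp.~an \emph{$R$-homology fibre bundle}) if $\Delta$ is covered by open sets $U$ such that the inclusions $X_t\subset f^{-1}(U)$, $t\in U$, are homotopy equivalences (resp.~induce isomorphisms on homology with coefficients in the ring $R$).

Fern\'andez de Bobadilla and Koll\'ar \cite{FK12} conjectured that a projective $\bz$-homology fibre bundle with smooth total space is a submersion. This is true if the critical points are isolated. Corr\^ea and Koll\'ar \cite{CK26} found counterexamples, and the conjecture was then disproved for homotopy fibre bundles as well (\cite{SW26}, \cite{CKSW26}). In the examples of \cite{CK26} the critical locus is an abelian variety, on which the vanishing cycles form an acyclic local system, and the fibres are never of general type. Corr\^ea and Koll\'ar ask for examples in which the fibres have ample canonical class (\cite[Remark~5]{CK26}).

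We show that such examples exist among proper maps, already for families of surfaces:

\begin{thm}\label{main}
For every $n\geq2$ there are a complex manifold $X$ of dimension $n+1$ and a proper holomorphic map $f\colon X\to\Delta$ such that
\begin{enumerate}
\item[(i)] $f$ is a homotopy fibre bundle;
\item[(ii)] for $t\neq0$ the fibre $X_t$ is smooth with ample canonical class;
\item[(iii)] $X_0$ is irreducible and singular, with normal crossings. In particular, $f$ is not a topological fibre bundle.
\end{enumerate}
For $n=2$ the smooth fibres are simply connected with $p_g=0$ and $K^2=1$. In this case, contracting one rational curve of $X_0$ to a node of the total space gives a projective family with relatively ample canonical class.
\end{thm}

Projectivity can be achieved at the cost of inverting one prime.

\begin{thm}\label{main2}
For $p\in\{3,5\}$ and every $n\geq 2$ there is a projective $\bz[1/p]$-homology fibre bundle $f\colon X\to\Delta$, with $X$ smooth of dimension $n+1$, satisfying {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main}. Hence for every field $k$ there is a projective $k$-homology fibre bundle with these properties.
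\end{thm}

These results fall short of the strongest form of the question. The maps considered in \cite{CK26} are projective, whereas the manifold $X$ in Theorem~\ref{main} is not K\"ahler (Remark~\ref{rmk: nonkahler}). Moreover, in both theorems the canonical class of $X_0$ is only nef and big. We do not decide whether there is a projective example with integral coefficients and canonically polarized fibres.

The critical loci of our families of surfaces are unions of rational curves. The central fibre is a rational surface glued to itself, with as many double curves as triple points. In the cohomology of the nearby fibre the contributions of the curves cancel those of the points, up to torsion governed by the determinant of their incidence matrix (Proposition~\ref{prop: homology}). A prototype in mixed characteristic is the special fibre of Mumford's fake projective plane \cite{Mum79}. The three gluings used in Section~\ref{sec: examples} have determinants $1$, $5$ and $9$.

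The gluing of determinant $1$ has the dunce hat as its dual complex. That surface and its smoothing are due to Soukhanov \cite{So19}, who used them to construct surfaces with $p_g=0$. Gluings of del Pezzo surfaces of degree $1$, and of the plane along four lines, were studied by Franciosi, Pardini and Rollenske \cite{FPR15}, \cite{FPR18}. What we add is that the dunce hat degeneration is a homotopy fibre bundle, together with the homological statement for the other two. Since we need the families in a precise form, we prove their existence in full, using the deformation theory of Friedman \cite{Fr83}.

\medskip

\noindent{\bf Notation and Conventions.} We work with complex analytic spaces. The disc $\Delta$ has coordinate $t$ and is shrunk around $0$ whenever necessary.

A surface $Z$ has \emph{normal crossings} if its singularities are locally isomorphic to $\{xy=0\}$ or $\{xyz=0\}$ in $\bc^3$. It may be irreducible. For such a surface
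\begin{itemize}
\item $\Theta_Z$ is the sheaf of derivations of $\mo_Z$;
\item $\mt^1=\mathcal{E}xt^1(\Omega_Z,\mo_Z)$;
\item $T^i=\ext^i(\Omega_Z,\mo_Z)$ for $i=1,2$.
\end{itemize}
If $Z$ is projective, the base of its semi-universal deformation is the zero scheme of a holomorphic map germ $\Phi\colon (T^1,0)\to (T^2,0)$ without linear terms (\cite{Pa76}; see also \cite[Sec.~2.4]{Se06}).

\section{Basic properties of triangular surfaces}\label{sec: basic}

Let $S$ be a smooth projective rational surface and
\[
D=\sum_{i=1}^r\left(D_i^++D_i^-\right)
\]
a nodal curve on $S$ with $2r>0$ irreducible components. For each $i$ let $\ell_i$ be a copy of $\bp^1$ with three marked points. Suppose we are given normalization maps $j^\pm\colon \ell_i\to D_i^\pm$, for both of which the marked points are exactly the points over the nodes of $D$.

We form a directed graph whose vertices are the nodes of $D$. Each marked point $x\in\ell_i$ gives an edge from $j^+(x)$ to $j^-(x)$, labelled by a letter $a_i$. Every vertex has valence $2$, so the graph is a disjoint union of cycles.

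\begin{defn}
Assume that all these cycles have length $3$. The surface $Z$ obtained from $S$ by identifying $j^+(x)$ with $j^-(x)$ for all $x\in\tilde C:=\bigsqcup_i\ell_i$ is called a \emph{triangular surface}.
\end{defn}

The surface $Z$ has normal crossings. Indeed, for a cycle of length $3$ choose local coordinates $x,y,z$ on $\tilde C$ at its three edges. At each of the three vertices, two of them are coordinates on the two branches of $D$, and they extend to coordinates on $S$ whose axes are these branches. The three germs of $S$ thus glue to $\{xyz=0\}$. At an unmarked point of $\tilde C$ one obtains $\{xy=0\}$ in the same way.

We denote by $\nu\colon S\to Z$ the normalization, by $C$ the reduced singular locus of $Z$, and by $\mu\colon\tilde C\to C$ its normalization. There are $3r$ edges, so $Z$ has $r$ triple points.

Going around the cycle of a triple point $p$ in a chosen direction, we read a word of length $3$ in the letters $a_i^{\pm1}$. Let $M_{pi}$ be the sum of the exponents of $a_i$ in this word. Then $M=(M_{pi})$ is a square matrix, and we set
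\[
m(Z)=|\det M|.
\]

\begin{lem}\label{lem: Q}
Let $R$ be $\bz$ or a field, and put $\mq=\nu_*R_S/R_Z$. Then the following holds.
\begin{enumerate}
\item[(i)] $H^0(\mq)$ and $H^1(\mq)$ are the kernel and the cokernel of $M\colon R^r\to R^r$, and $H^2(\mq)=R^r$.
\item[(ii)] $H^1(Z,R)=H^0(\mq)$ and $H^4(Z,R)=R$.
\item[(iii)] A class $h\in H^2(S,\bz)$ comes from $H^2(Z,\bz)$ if and only if $h\cdot D_i^+=h\cdot D_i^-$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
There is an exact sequence
\[
0\longrightarrow\mq\longrightarrow\mu_*R_{\tilde C}\longrightarrow\bigoplus_pR_p\longrightarrow0,
\]
where $p$ runs over the triple points. The first map is $u\mapsto u\circ j^+-u\circ j^-$. The second is the sum of the values at the three edges, weighted by their exponents in the word of $p$. At a triple point exactness is the computation of the cellular cohomology of a circle with three edges, and elsewhere it is clear. Since $\tilde C$ is a union of $r$ spheres, taking cohomology gives (i).

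Now take cohomology in $0\to R_Z\to\nu_*R_S\to\mq\to0$. As $S$ is connected and simply connected, and $\mq$ is supported on a curve, we get (ii). The map $H^2(S,R)\to H^2(\mq)=H^2(\tilde C,R)$ is $(j^+)^*-(j^-)^*$, which gives (iii).
\end{proof}

We have $\nu^*\omega_Z=\mo_S(K_S+D)$, so $\omega_Z$ is ample, and $Z$ is projective, if $K_S+D$ is ample. By adjunction
\begin{equation}\label{eq: degree}
(K_S+D)\cdot D_i^\pm=-2+3=1.
\end{equation}

\begin{lem}\label{lem: chi}
We have $\chi(\mo_Z)=1$. If $Z$ is projective and $m(Z)\neq0$, then $H^1(\mo_Z)=H^2(\mo_Z)=0$.
\end{lem}
\begin{proof}
The ideal of $C$ in $Z$ is $\nu_*\mo_S(-D)$. The curve $D$ has $2r$ rational components and $3r$ nodes. The curve $C$ has $r$ rational components and $r$ singular points, each with $\delta$-invariant $2$. Hence
\[
\chi(\mo_Z)=\chi(\mo_S)-\chi(\mo_D)+\chi(\mo_C)=1-(-r)+(-r)=1.
\]
Normal crossings are Du Bois singularities, so $H^1(Z,\bc)\to H^1(\mo_Z)$ is surjective for projective $Z$ (\cite[Chap.~6]{Ko13}). If $m(Z)\ne0$, the source vanishes by Lemma~\ref{lem: Q}. Then $H^2(\mo_Z)=0$ follows from $\chi(\mo_Z)=1$.
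\end{proof}

\section{Degenerations with triangular central fibre}\label{sec: top}

In this section $f\colon X\to\Delta$ is a proper holomorphic map from a smooth threefold, whose scheme-theoretic fibre $X_0$ is a triangular surface. Near a point of $X_0$ we can write $f=x_1\cdots x_d$ with $1\le d\le3$. We may assume that $f$ is a submersion over $\Delta\setminus\{0\}$ and that $X_0$ is a deformation retract of $X$.

We recall the collapsing map (\cite{Cl77}, \cite{NO10}). Introducing polar coordinates $x_i=r_ie^{\sqrt{-1}\theta_i}$, $i\le d$, defines the real oriented blow-up of $X$ along $X_0$. It is a topological fibre bundle over the real oriented blow-up of $\Delta$ at $0$. So for $t\neq0$ the fibre $X_t$ is homeomorphic to the fibre over a boundary point, which is given locally by
\begin{equation}\label{eq: polar}
r_1\cdots r_d=0,\qquad \theta_1+\dots+\theta_d=0.
\end{equation}
This yields a proper map $c\colon X_t\to X_0$ that is homotopic in $X$ to the inclusion of $X_t$. Its fibres are a point over a smooth point, a circle over a double point and a $2$-torus over a triple point.

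\begin{prop}\label{prop: homology}
If $m=m(X_0)\neq0$, then $f$ is a $\bz[1/m]$-homology fibre bundle and $b_1(X_t)=0$.
\end{prop}
\begin{proof}
Fix $t\ne0$. The groups $H_*(X,X_t;\bz)$ are finitely generated. It therefore suffices to show that $c^*$ is an isomorphism with coefficients in any field $k$ in which $m$ is invertible. Consider the Leray spectral sequence
\[
E_2^{a,b}=H^a(X_0,R^bc_*k)\Longrightarrow H^{a+b}(X_t,k).
\]
We have $c_*k=k$. The first cohomology of a fibre of $c$ is generated by the classes $d\theta_i/2\pi$, one for each local sheet of $X_0$, with the single relation that their sum is zero. Thus $R^1c_*k=\mq$. The sheaf $R^2c_*k$ has stalk $k$ at the $r$ triple points and is zero elsewhere.

By Lemma~\ref{lem: Q}, the only nonzero terms with $b>0$ are
\[
E_2^{0,2}=k^r\quad\text{and}\quad E_2^{2,1}=k^r,
\]
and moreover $E_2^{1,0}=0$ and $E_2^{4,0}=k$. It follows that $H^1(X_t,k)=0$, and so $H^3(X_t,k)=0$ by Poincar\'e duality. The only possibly nonzero differentials on the second page are
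\[
E_2^{0,2}\xrightarrow{\ \delta\ }E_2^{2,1}\xrightarrow{\ \delta'\ }E_2^{4,0}.
\]
Since $E_2^{4,0}$ is the only term of total degree $4$ and $H^4(X_t,k)\neq0$, we have $\delta'=0$. The cokernel of $\delta$ is then a subquotient of $H^3(X_t,k)=0$. So $\delta$ is surjective, hence bijective. The third page consists of the bottom row $H^*(X_0,k)$ alone, and $c^*$ is an isomorphism.
\end{proof}

\begin{lem}\label{lem: pi1}
Assume that $r=1$ and that the normalization $S$ of $X_0$ contains a smooth rational curve $E$ meeting $D$ transversally in exactly one point. Then $c_*\colon\pi_1(X_t)\to\pi_1(X_0)$ is an isomorphism.
\end{lem}
\begin{proof}
By \eqref{eq: polar}, the set $c^{-1}(\nu(E))$ is the real oriented blow-up of $E$ at one point. This is a closed disc, bounded by a circle fibre of $c$. The set of double points of $X_0$ is connected, so every circle fibre is null-homotopic in $X_t$. The fundamental group of the torus fibre is generated by the circles $\{\theta_i=0\}$, each of which is homotopic to a nearby circle fibre. Hence the fundamental group of every fibre of $c$ maps trivially to $\pi_1(X_t)$.

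Each point $x\in X_0$ has a neighbourhood $U$ such that $c^{-1}(U)$ deformation retracts to $c^{-1}(x)$. The universal cover of $X_t$ is trivial over these sets $c^{-1}(U)$. Its transition functions are constant along the connected fibres of $c$, so it is the pull-back of a covering of $X_0$. This shows that $c_*$ is injective. It is surjective because $c$ is a proper surjection with connected fibres.
\end{proof}

\section{Smoothings of triangular surfaces}\label{sec: smoothing}

In this section $Z$ is a triangular surface such that $-K_S$ and $K_S+D$ are ample.

\subsection{First order deformations}
The sheaf $\mt^1$ is a line bundle on $C$: for a local embedding of $Z$ as a hypersurface, it is the restriction of the normal bundle. Let $N^\pm$ be the normal bundles of the immersions $j^\pm\colon\tilde C\to S$, and $\Sigma\subset\tilde C$ the divisor of marked points. There is a canonical isomorphism (cf.~\cite{Fr83})
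\begin{equation}\label{eq: T1}
(\mu^*\mt^1)^\vee\cong (N^+)^\vee\otimes (N^-)^\vee(-\Sigma).
\end{equation}
It sends the local equation $xy$ to $dx\otimes dy$ and, along the $z$-axis, the local equation $xyz$ to $z\,dx\otimes dy$. The fibre of the right hand side at each of the three marked points over a triple point is the tensor product of the cotangent lines of $\tilde C$ at these three points, with generator $dx\otimes dy\otimes dz$. These identifications are the gluing that recovers $\mt^1$ from $\mu^*\mt^1$.

\begin{lem}\label{lem: ext}
The map $T^1\to H^0(\mt^1)$ is surjective, and $T^2\cong H^1(\mt^1)$.
\end{lem}
\begin{proof}
By the local-to-global spectral sequence it suffices to show that $H^2(\Theta_Z)=0$. At a triple point $\Theta_Z$ is generated by $x\partial_x$, $y\partial_y$ and $z\partial_z$. From this and the analogous description at double points we get an exact sequence
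\[
0\to\Theta_Z\to\nu_*T_S(-\log D)\to\mu_*T_{\tilde C}(-\Sigma)\to0,
\]
where the last map is the difference of the restrictions along $j^+$ and $j^-$. On each $\ell_i$ the sheaf $T_{\tilde C}(-\Sigma)$ is $\mo(-1)$. So $H^2(\Theta_Z)$ is dual to $H^0(\Omega_S(\log D)\otimes\omega_S)$.

By the residue sequence, this group vanishes if $H^0(\Omega_S\otimes\omega_S)$ and $H^0(\tilde C,(j^\pm)^*\omega_S)$ do. The former embeds into $H^0(\Omega_S)=0$, since $|-K_S|$ is not empty. The latter vanish because $-K_S$ is ample.
\end{proof}

\subsection{Small resolutions}
We call a section of $\mt^1$ \emph{good} if it does not vanish at the triple points and all its zeros are simple. A deformation $\mz\to\Delta$ of $Z$ is \emph{good} if its Kodaira--Spencer class maps to a good section.

\begin{prop}\label{prop: resolution}
Let $\mz\to\Delta$ be a good deformation, with section $s$. For each zero of $s$ choose one of its two preimages in $S$. Then there is a small resolution $\rho\colon X\to\mz$ with the following properties.
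\begin{enumerate}
\item[(i)] $X_0$ is the triangular surface obtained, by the same gluing, from the blow-up $\tilde S$ of $S$ at the chosen points. In particular, $m(X_0)=m(Z)$.
\item[(ii)] $\rho$ contracts the exceptional curves of $\tilde S\to S$ to nodes of $\mz$ and is an isomorphism elsewhere.
\item[(iii)] $\omega_{\mz/\Delta}$ is relatively ample. For $t\neq0$ the fibre $X_t$ is smooth with ample canonical class, $K_{X_t}^2=(K_S+D)^2$ and $\chi(\mo_{X_t})=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Near a point of $C$ the space $\mz$ is given in $\bc^3\times\Delta$ by $xy=tg$ or $xyz=tg$, where $g$ restricts to $s$ on $C$. If $s$ does not vanish at the point, we replace $x$ by $x/g$ and obtain $t=xy$ or $t=xyz$. So $\mz$ is smooth there.

At a zero of $s$ we may take $g$ as the coordinate $z$, and the equation becomes $xy=tz$. Let $\{x=t=0\}$ be the sheet of $Z$ containing the chosen preimage, and blow up this plane in a neighbourhood of the node. In the chart $x=tu$, the functions $t,u,y$ are coordinates. In the chart $t=xv$, the functions $x,v,z$ are coordinates and $y=vz$. Thus the total space becomes smooth and the central fibre has normal crossings. The chosen sheet is blown up at the point, and the other sheet is unchanged. These local modifications are isomorphisms outside the nodes, so they glue. This proves (i) and (ii).

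The local equations show that $X_t=\mz_t$ is smooth for small $t\neq0$. The remaining claims follow from the openness of ampleness, flatness and Lemma~\ref{lem: chi}.
\end{proof}

\begin{prop}\label{prop: projective}
Assume that $m(Z)\neq0$ and that $\mu^*\mt^1$ has degree at least $3$ on every $\ell_i$. Then $Z$ has a good deformation, and the resolution in Proposition~\ref{prop: resolution} can be chosen projective over $\Delta$.
\end{prop}
\begin{proof}
In the exact sequence
\[
0\to\mu_*\left(\mu^*\mt^1(-\Sigma)\right)\to\mt^1\to\bigoplus_p\mt^1|_p\to0
\]
the line bundle $\mu^*\mt^1(-\Sigma)$ has nonnegative degree on each $\ell_i$. Hence $H^1(\mt^1)=0$, and there is a section $s_0$ which vanishes at no triple point. There is also a section $s_1$ whose zeros are exactly the triple points. The function $s_0/s_1$ is nonconstant on each $\ell_i$, so $s=s_0+\lambda s_1$ is good for general $\lambda\in\bc$. By Lemma~\ref{lem: ext} we have $T^2=0$, and $s$ comes from a deformation $\mz\to\Delta$.

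Let $d_i\geq3$ be the number of zeros of $s$ on $\ell_i$. For one of them we choose the preimage on $D_i^+$ and give it the weight $d_i-1$. For the others we choose the preimages on $D_i^-$ and give them the weight $1$. Let $E_q$ be the exceptional curve over a chosen point $q$ and $w_q$ its weight. Let $H$ be the pull-back of $K_S+D$ to $\tilde S$. For large $N$ the class
\[
h=NH-\sum_qw_qE_q
\]
is ample. By \eqref{eq: degree} it has degree $N-(d_i-1)$ on the strict transforms of both $D_i^+$ and $D_i^-$. By Lemma~\ref{lem: Q}(iii) it comes from a class in $H^2(X_0,\bz)=H^2(X,\bz)$.

Nodes are rational singularities, so $H^2(X,\mo_X)=H^2(\mz,\mo_\mz)$. This group is zero by Lemma~\ref{lem: chi} and base change, since $\Delta$ is Stein. Our class is therefore the Chern class of a line bundle on $X$. That bundle is ample on $\tilde S$, hence on $X_0$, hence relatively ample near $X_0$.
\end{proof}

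\section{Examples}\label{sec: examples}

It suffices to prove Theorems~\ref{main} and \ref{main2} for $n=2$. For larger $n$ one multiplies $X$ by a canonically polarized manifold of dimension $n-2$.

\subsection{A homotopy fibre bundle}
Let $u,v,x,y$ be the coordinates of $\bp(1,1,2,3)$. For $c_+,c_-\in\bc^*$ and $\lambda\in\bc$ consider the sextic
\[
S\colon\quad y^2=x^3+(u^2+v^2)x^2+c_+u^5v+c_-uv^5+\lambda u^3v^3.
\]
It avoids the singular points of $\bp(1,1,2,3)$. The curves $D^+=\{v=0\}$ and $D^-=\{u=0\}$ on $S$ do not depend on the parameters. Each is a rational curve with one node $o^\pm$, where $x=y=0$. They meet only at $o=(0:0:1:1)$, where
\[
u'=ux/y,\qquad v'=vx/y
\]
are local coordinates on $S$. In the chart $u=1$ the equation near $o^+$ reads
\begin{equation}\label{eq: node}
\xi\eta=v\left(c_++vx^2+\lambda v^2+c_-v^4\right),\qquad \xi,\eta=y\mp x\sqrt{1+x}.
\end{equation}
So $S$ is smooth at $o^+$, with coordinates $\xi,\eta$, and likewise at $o^-$. It is thus smooth along the Cartier divisor $D=D^++D^-$.

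For given $c_\pm$ and general $\lambda$, the surface $S$ is smooth everywhere by Bertini's theorem. It is then a del Pezzo surface of degree $1$, and $K_S+D\sim-K_S$ is ample.

Let $\ell=\bp^1$ have coordinate $z$ and marked points $0,1,\infty$. Fix normalization maps $j^\pm\colon\ell\to D^\pm$, independent of the parameters, with
\[
j^+(0)=j^+(\infty)=o^+,\quad j^+(1)=o,\qquad j^-(1)=j^-(\infty)=o^-,\quad j^-(0)=o.
\]
The graph has the edges $o^+\to o$, $o\to o^-$ and $o^+\to o^-$. We obtain a triangular surface $Z$ with one triple point and word $aaa^{-1}$. Hence $m(Z)=1$.

Both $N^\pm$ have degree $(D^\pm)^2-2=-1$, so $\mt^1$ has degree $1$ by \eqref{eq: T1}. As $\chi(\mo_C)=-1$, we get $\chi(\mt^1)=0$.

\begin{lem}\label{lem: period}
There are nonzero constants $\kappa_0,\kappa_1,\kappa_\infty$, independent of $c_\pm$ and $\lambda$, such that $H^0(\mt^1)\neq0$ if and only if
\begin{equation}\label{eq: period}
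\kappa_0c_-+\kappa_1c_+=\kappa_\infty.
\end{equation}
In this case $H^0(\mt^1)$ is spanned by a good section.
\end{lem}
\begin{proof}
The differential of $v/u$ along $D^+$ gives a meromorphic section $\alpha^+$ of $(N^+)^\vee$, without zeros or poles outside the marked points. By \eqref{eq: node} it equals $c_+^{-1}\eta\,d\xi$ and $c_+^{-1}\xi\,d\eta$ on the two branches at $o^+$. Near $o$ it equals $dv'/u'$. The differential of $u/v$ gives a section $\alpha^-$ of $(N^-)^\vee$ with the symmetric description.

Via \eqref{eq: T1} we view $\sigma=\alpha^+\otimes\alpha^-$ as a meromorphic section of $(\mu^*\mt^1)^\vee$. The local coordinates $z$, $z-1$ and $1/z$ at the marked points determine a generator $e$ of the fibre of $(\mt^1)^\vee$ at the triple point. The restrictions to $D$ of $\xi,\eta,u',v'$, and of the analogous coordinates at $o^-$, do not depend on the parameters. The leading terms of $\sigma$ at $0$, $1$ and $\infty$ are therefore
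\[
\frac{\kappa_0}{c_+}\cdot\frac{e}{z},\qquad
\frac{\kappa_1}{c_-}\cdot\frac{e}{z-1},\qquad
\frac{\kappa_\infty}{c_+c_-}\cdot\frac ez,
\]
with nonzero constants $\kappa_0,\kappa_1,\kappa_\infty$ independent of the parameters.

Pairing with $\sigma$ identifies the sections $s$ of $\mu^*\mt^1$ with the rational functions
\[
\langle\sigma,s\rangle=\frac Az+\frac B{z-1},\qquad A,B\in\bc.
\]
The values of $\langle e,s\rangle$ at $0$, $1$ and $\infty$ are
\[
\frac{Ac_+}{\kappa_0},\qquad \frac{Bc_-}{\kappa_1},\qquad \frac{(A+B)c_+c_-}{\kappa_\infty},
\]
and $s$ descends to $C$ if and only if they coincide. If the common value is $0$, then $s=0$. Otherwise we normalize it to be $1$. This determines $A$ and $B$, and the third condition becomes \eqref{eq: period}. The resulting section does not vanish at the triple point, and it has one simple zero since $\deg\mt^1=1$.
\end{proof}

Choose $c_\pm\in\bc^*$ satisfying \eqref{eq: period}, and then a general $\lambda$. Let $s$ span $H^0(\mt^1)$. Now $\dim T^2=h^1(\mt^1)=1$, so there is one obstruction to control.

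\begin{lem}\label{lem: obstruction}
The surface $Z$ has a good deformation.
\end{lem}
\begin{proof}
Replacing $c_+$ by $c_++b$, for small $b$, and keeping the gluing gives a locally trivial deformation of $Z$. Let $\zeta\in T^1$ be its Kodaira--Spencer class; it maps to zero in $H^0(\mt^1)$. By Lemma~\ref{lem: ext} we can lift $s$ to a class $\tilde s\in T^1$. Write
\[
\Phi(b\zeta+t\tilde s)=\gamma_0b^2+\gamma_1bt+\gamma_2t^2+\text{terms of higher order}.
\]
Since $\zeta$ is tangent to an actual deformation, $\gamma_0=0$.

We claim that $\gamma_1\neq0$. Suppose otherwise, and put $R=\bc[b]/(b^2)$. Then the above series vanishes in $R[t]/(t^2)$, and we obtain a deformation of $Z$ over this ring. Its restriction to $t=0$ is the first order deformation $Z_R$ with class $\zeta$, and its restriction to $b=0$ has class $\tilde s$. The coefficients of $t$ in its local equations define a section of the relative sheaf $\mt^1_{Z_R/R}$ that reduces to $s$ modulo $b$. In particular, the value of this section at the triple point is a unit of $R$.

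The isomorphism \eqref{eq: T1} and the computation in Lemma~\ref{lem: period} hold without change for the locally trivial family $Z_R$, with $c_++b$ in place of $c_+$. They give
\[
\kappa_0c_-+\kappa_1(c_++b)=\kappa_\infty\quad\text{in }R.
\]
Together with \eqref{eq: period} this yields $\kappa_1b=0$, a contradiction.

The plane curve germ $\Phi(b\zeta+t\tilde s)=0$ is thus a node with tangent cone $t(\gamma_1b+\gamma_2t)=0$. The branch tangent to $\gamma_1b+\gamma_2t=0$ has $t$ as a coordinate. The induced deformation over this branch has Kodaira--Spencer class $\tilde s-(\gamma_2/\gamma_1)\zeta$, which maps to $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{prop: resolution} to the deformation of Lemma~\ref{lem: obstruction}, choosing the preimage on $D^+$ of the unique zero of $s$. We obtain $f\colon X\to\Delta$ satisfying (ii) and (iii), and a contraction $X\to\mz$ of a single rational curve $E$. Since $m(X_0)=1$, Proposition~\ref{prop: homology} shows that $f$ is a $\bz$-homology fibre bundle and that $b_1(X_t)=0$. The smooth fibres have $K^2=1$ and $\chi(\mo)=1$, so $p_g=0$.

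The curve $C$ is a sphere with the points $0,1,\infty$ identified. Its fundamental group is generated by a path from $0$ to $\infty$ and a path from $1$ to $\infty$. The first lifts via $j^+$, and the second via $j^-$, to a loop in the simply connected surface $\tilde S$. Now $X_0$ is obtained by attaching $\tilde S$ to $C$ along the strict transform of $D$, which is connected. So $X_0$ is simply connected by van Kampen's theorem.

By Lemma~\ref{lem: pi1}, applied to the exceptional curve of $\tilde S$, the fibres $X_t$ are simply connected as well. The inclusions $X_t\subset X$ are homology equivalences of simply connected spaces, hence homotopy equivalences by Whitehead's theorem.
\end{proof}

\begin{rmk}\label{rmk: nonkahler}
Since $D^+\sim D^-$ on $S$, their strict transforms on $\tilde S$ differ by the class of the exceptional curve. Both map birationally onto $C$. Therefore the curve $E$ is homologous to zero in $X$, and $X$ is not K\"ahler.
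\end{rmk}

\subsection{Projective homology fibre bundles}
In the next two examples we specify the gluing by its words. The edge of a letter $a$ starts on $D_a^+$ and ends on $D_a^-$. So, reading cyclically, the vertex between two consecutive letters $ab$ lies on $D_a^-\cap D_b^+$, and inverting a letter reverses the corresponding sign. If every node of $D$ occurs exactly once in this way, the three occurrences of $a^{\pm1}$ match the three nodes on $D_a^+$ with those on $D_a^-$. This determines an isomorphism $D_a^+\cong D_a^-$.

\begin{ex}[$m(Z)=5$ and $K^2=1$]\label{ex: 5}
Let $S=\bp^2$, and let $D_a^\pm$, $D_b^\pm$ be four lines in general position. Take the words $aab$ and $bba^{-1}$. Their vertices are
\begin{gather*}
D_a^-\cap D_a^+,\quad D_a^-\cap D_b^+,\quad D_b^-\cap D_a^+,\\
D_b^-\cap D_b^+,\quad D_b^-\cap D_a^-,\quad D_a^+\cap D_b^+,
\end{gather*}
that is, the six nodes of $D$. The divisor $K_S+D$ is the class of a line, and $\mu^*\mt^1$ has degree $5$ on both components of $\tilde C$. Finally,
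\[
m(Z)=\det\begin{pmatrix}2&1\\-1&2\end{pmatrix}=5.
\]
\end{ex}

\begin{ex}[$m(Z)=9$ and $K^2=2$]\label{ex: 9}
Let $S=\bp^1\times\bp^1$. Let $D_a^+,D_b^+,D_c^+$ be three fibres of one ruling, and $D_a^-,D_b^-,D_c^-$ three fibres of the other. In the words $aab$, $bbc$ and $cca$ every ordered pair of letters occurs exactly once as a pair of cyclically consecutive letters. So each of the nine nodes is used once. The divisor $K_S+D$ has bidegree $(1,1)$, and $\mu^*\mt^1$ has degree $3$ on every component of $\tilde C$. Finally,
\[
m(Z)=\det\begin{pmatrix}2&1&0\\0&2&1\\1&0&2\end{pmatrix}=9.
\]
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Propositions~\ref{prop: resolution} and \ref{prop: projective}, Examples~\ref{ex: 5} and \ref{ex: 9} give projective families with smooth total space, triangular central fibre and canonically polarized smooth fibres. By Proposition~\ref{prop: homology} the first is a $\bz[1/5]$-homology fibre bundle and the second a $\bz[1/3]$-homology fibre bundle. In every field at least one of $3$ and $5$ is invertible.
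\end{proof}

\end{document}
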